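\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\codim}{codim}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{The weak Lefschetz property of equigenerated artinian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least value in degree $d$ of the Hilbert function of an artinian algebra that is defined by forms of degree $d$ in $n$ variables and fails the weak Lefschetz property. The characteristic is zero, and the ideal need not be monomial. The value is $3d-3$ for $n=3$ and every $d\geq 3$, and it is $2d$ for $n\geq 4$. More generally, for all $n$, $d$ and $r$ we find the least value for which multiplication by a general linear form has an $r$-dimensional cokernel in degree $d$. This is the sharp form of Green's hyperplane restriction theorem for linear systems without base points.
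\end{abstract}
\maketitle

\section{Introduction}
A graded artinian algebra has the weak Lefschetz property (WLP) when multiplication by a general linear form $\ell$ has maximal rank between any two consecutive degrees. We consider quotients of $S=\K[x_1,\dots,x_n]$, where $\K$ has characteristic zero, by artinian ideals $I$ generated in one degree $d$. Such a quotient has the WLP as soon as $H_{S/I}(d)=\dim_\K(S/I)_d$ is small enough, and the question is where the threshold lies.

For monomial ideals, Altafi and Boij \cite{AB} proved that failure of the WLP forces $H_{S/I}(d)\geq 3d-3$ if $n=3$ and $d$ is odd, $H_{S/I}(d)\geq 3d-2$ if $n=3$ and $d$ is even, and $H_{S/I}(d)\geq 2d$ if $n\geq4$. Altafi and Lundqvist then treated the strong Lefschetz property \cite{AL1}, and classified the numbers of generators that force the WLP for monomial ideals \cite{AL2}. For arbitrary ideals, Green's theorem \cite{Green} gives the much weaker bound $d+1$.

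Our first two theorems remove the monomial hypothesis. In three variables the dependence on the parity of $d$ disappears.

\begin{thm}\label{thm:three}
Let $I\subset S=\K[x_1,x_2,x_3]$ be any artinian ideal generated in degree $d\geq2$. If $S/I$ fails the WLP, then
$$H_{S/I}(d)\geq 3d-3.$$
Equality occurs for every $d\geq 3$, odd or even.
\end{thm}

With more variables, the monomial bound holds for all ideals.

\begin{thm}\label{thm:four}
Let $n\geq4$ and let $I\subset S$ be any artinian ideal generated in degree $d\geq2$. If $S/I$ fails the WLP, then
$$H_{S/I}(d)\geq 2d.$$
Equality occurs for all $n$ and $d$.
\end{thm}

These theorems are the case $r=1$ of a more general problem. Let $\nu(n,d,r)$ be the least value of $H_{S/I}(d)$ over all artinian ideals generated in degree $d$ with $\dim_\K(S/(I,\ell))_d\geq r$ for general $\ell$. Such ideals exist only for $r\leq\binom{n+d-2}{d}-n$, since $I$ contains a complete intersection of forms of degree $d$, on which $\ell$ is injective in degree $d-1$ by Alzati and Re \cite[Corollary 4]{AR}. With Macaulay's notation $w^{\ang j}$, recalled in Section~\ref{sec:prel}, put
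$$N_j(w)=\max\Big\{N\geq 0: \tbinom{N+j-1}{j}\leq w\Big\},\qquad \Phi_j(w)=w^{\ang j}-N_j(w),$$
$$\lambda(d,r)=\min\{h\geq r: h\leq\Phi_{d-1}(h-r)\}.$$
The value $\lambda(d,r)$ comes from a lex-plus-powers ideal. For $r\leq d-2$ it equals $(r+2)d-\binom{r+1}{2}-1$. The main theorem solves the problem in the whole range.

\begin{thm}\label{thm:main}
For $n\geq3$, $d\geq 2$ and $1\leq r\leq\binom{n+d-2}{d}-n$ we have
$$\nu(n,d,r)=\begin{cases}
3d-3&\text{if $n=3$ and $r=1$,}\\
\min\{\lambda(d,r),\,(r+1)d\}&\text{if $n\geq r+3$,}\\
\lambda(d,r)&\text{otherwise.}
\end{cases}$$
The minimum is attained by a monomial ideal, except when $n=3$, $r=1$ and $d$ is even.
\end{thm}

In \cite{AMS}, Ahn, Migliore and Shin give numerical conditions under which Green's bound is not attained by a system without base points. In \cite{Ku}, Kuzmanovski replaces Green's bound by a lex-plus-powers bound, provided that $d$ is large in terms of $n$ and the number of generators. Theorem~\ref{thm:main} has no such restriction, and it shows exactly when the lex-plus-powers bound fails.

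In \cite{MMO}, Mezzetti, Mir\'o-Roig and Ottaviani relate failure of injectivity in degree $d-1$ to Laplace equations, which leads to the notion of a Togliatti system. Mezzetti and Mir\'o-Roig \cite{MM} proved that a monomial Togliatti system has at least $2n-1$ generators, apart from small cases. Corollary~\ref{cor:tog} extends this bound to all ideals.

\section{Preliminaries}\label{sec:prel}
Throughout, $I\subset S$ is an artinian ideal generated in degree $d\geq 2$, and $n\geq3$. Ranks of general multiplication maps are unchanged by field extension, and our examples are defined over $\mathbb Q$. We may therefore assume that $\K$ is algebraically closed.

\begin{dfn}\label{def:hmr}
Put $e=d-1$ and $h=H_{S/I}(d)$. For a general linear form $\ell$, let $m$ be the rank of $\times\ell:(S/I)_e\to(S/I)_d$, and let $r=h-m$ be the dimension of its cokernel.
\end{dfn}

Multiplication by $\ell$ is injective in degrees below $e$, and if it is onto in one degree then it is onto in all later ones. Hence failure of the WLP implies $r\geq1$. The converse holds when $h\leq\dim S_e$.

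Write $w=\binom{a_j}{j}+\dots+\binom{a_i}{i}$ with $a_j>\dots>a_i\geq i\geq 1$. Then $w^{\ang j}=\sum_k\binom{a_k+1}{k+1}$ and $w_{\ang j}=\sum_k\binom{a_k-1}{k}$, and both are zero for $w=0$. For the next theorem see \cite{Green} or \cite[Sections 4.2 and 4.3]{BH}.

\begin{thm}\label{thm:classical}
Let $V\subset S_j$ be a subspace of codimension $w$.
\begin{itemize}
\item[(i)] \textup{(Macaulay)} We have $\codim S_1V\leq w^{\ang j}$.
\item[(ii)] \textup{(Gotzmann)} If equality holds, then the Hilbert function of $S/(V)$ attains Macaulay's bound in all later degrees.
\item[(iii)] \textup{(Green)} For a general linear form $z$ we have $\dim(S/(V,z))_j\leq w_{\ang j}$.
\end{itemize}
\end{thm}

We also need a case of the regularity criterion of Bayer and Stillman \cite[Theorem 1.10]{BS}.

\begin{thm}\label{thm:BS}
Let $V\subset S_j$ and $A=S/(V)$. If a linear form $z$ is injective on $A_j$ and $(A/zA)_j=0$, then $(V)$ is $j$-regular. In particular, $(V)$ agrees with its saturation in degree $j$.
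\end{thm}

Finally, we use the theorems of Bertini \cite[Th\'eor\`eme 6.3]{Jou} and Sard \cite[III.10.6]{Har} in the following form.

\begin{thm}\label{thm:bertini}
Let $\gamma:X\to\PP^k$ be a finite morphism from an integral projective variety over an algebraically closed field of characteristic zero.
\begin{itemize}
\item[(i)] If $\dim X\geq 2$, the preimage of a general hyperplane is reduced and irreducible.
\item[(ii)] The locus where the differential of $\gamma$ has rank at most $i$ has dimension at most $i$.
\end{itemize}
\end{thm}

\section{On the growth of a space of forms and its base locus}
We begin with a combinatorial description of $\Phi_j$. Write monomials of degree $j$ in $y_1,y_2,\dots$ as $u=y_{i_1}\cdots y_{i_j}$ with $i_1\geq\dots\geq i_j$, and list them in increasing lexicographic order of $(i_1,\dots,i_j)$. Put $\min u=i_j$, and call $y_1u,y_2u,\dots,y_{\min u}u$ the \emph{block} of $u$. The list in degree $j+1$ is obtained by writing these blocks one after another.

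Let $\mathcal L_j(w)$ be the set of the first $w$ monomials of degree $j$. It is the complement of a lex segment, so
$$w^{\ang j}=\sum_{u\in\mathcal L_j(w)}\min u,\qquad w_{\ang j}=\#\{u\in\mathcal L_j(w): y_1\nmid u\}.$$
Also $N_j(w)$ is the number of pure powers in $\mathcal L_j(w)$. Thus $\Phi_j(w)$ counts the monomials in the first $w$ blocks that are not pure powers.

If $y_{i_1}\cdots y_{i_j}$ is the $w$-th monomial and $0\leq k\leq j$, let $\sigma_{j,k}(w)$ be the position of its truncation $y_{i_1}\cdots y_{i_k}$ in the list of degree $k$.

\begin{lem}\label{lem:num}
The following hold.
\begin{itemize}
\item[(i)] We have $\Phi_j(0)=\Phi_j(1)=0$, and $\Phi_j$ is strictly increasing for $w\geq1$.
\item[(ii)] We have $\Phi_j(w)=w-1+\Phi_j(w_{\ang j})$ for $w\geq1$.
\item[(iii)] Let $j\geq 2$, let $u$ be the $v$-th monomial of degree $j-1$, and let $w=(v-1)^{\ang{j-1}}+k$ with $0\leq k\leq\min u$. Then $N_{j-1}(v)\geq\min u$ and
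$$w=\Phi_{j-1}(v)+k+(N_{j-1}(v)-\min u).$$
Moreover, $w-w_{\ang j}$ equals $v$ if $k\geq1$ and $v-1$ if $k=0$. In particular, $\Phi_{j-1}(w-w_{\ang j})<w$ for every $w\geq1$.
\item[(iv)] Let $w\geq 1$. A standard graded algebra $B$ with $\dim B_j\geq w$ has $\dim B_k\geq\sigma_{j,k}(w)$ for $k\leq j$. An integer $p\geq 0$ satisfies $p_{\ang j}\geq w$ if and only if $p\geq\sum_{k=0}^j\sigma_{j,k}(w)$.
\end{itemize}
\end{lem}
\begin{proof}
A monomial $u$ contributes $\min u-1$ to $\Phi_j$ if it is a pure power, and $\min u$ otherwise. This gives (i). Now subtract $1$ from each contribution. Then $y_1^j$ contributes $-1$ and the other multiples of $y_1$ contribute $0$. After lowering all indices by one, the remaining monomials form $\mathcal L_j(w_{\ang j})$ with their usual contributions. This gives (ii).

For (iii), note that $v^{\ang{j-1}}=(v-1)^{\ang{j-1}}+\min u$ and that $y_{\min u}^{j-1}$ does not come after $u$. Also, the only multiple of $y_1$ in a block is its first element.

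The first part of (iv) is Macaulay's theorem, because each truncation lies in the block of the previous one. For the second part, let a tilde denote raising all indices by one, and let $u$ be the $w$-th monomial. Then $\tilde u$ is the $w$-th monomial not divisible by $y_1$. For $u'$ of degree $k$, the monomial $y_1^{j-k}\tilde u'$ comes no later than $\tilde u$ exactly when $u'$ comes no later than the truncation of $u$. So $\tilde u$ has position $\sum_k\sigma_{j,k}(w)$.
\end{proof}

The next proposition refines Macaulay's bound. When $V^+$ has no base points, \eqref{eq:growth} is a case of the Eisenbud--Green--Harris conjecture \cite{EGH}, a proof of which is announced in \cite{OAI}. We give a direct proof, since we also need information about equality. Here $S$ may have any number of variables.

\begin{prop}\label{prop:growth}
Let $j\geq 1$, let $V\subset S_j$ have codimension $w$, and let $c$ be the Krull dimension of $S/(V)$. Then $\codim S_1V\leq\Phi_j(w)+c$. Consequently, whenever $S_1V\subset V^+\subset S_{j+1}$ we have
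\begin{equation}\label{eq:growth}
\codim V^+\leq\Phi_j(w)+\dim S/(V^+).
\end{equation}
If $j\geq2$, $c=1$ and $\codim S_1V=\Phi_j(w)+1$, then one of the following holds:
\begin{itemize}
\item[(a)] $(V)$ agrees with its saturation in degree $j$;
\item[(b)] $w_{\ang j}\geq1$, and $S_1V'\subset V$ for some $V'\subset S_{j-1}$ of codimension $w-w_{\ang j}$.
\end{itemize}
\end{prop}
\begin{proof}
Inequality \eqref{eq:growth} follows from the first assertion, since each additional generator lowers the Krull dimension by at most one. We use induction on $j$ and on the number of variables. The case $w=0$ is trivial. If $j=1$, then $c=w$ and $\codim S_1V=\binom{w+1}2=\Phi_1(w)+c$.

Let $j\geq2$, $w\geq1$ and $A=S/(V)$. For a general linear form $z$, let $\kappa$ be the dimension of the kernel of $z$ on $A_j$, and put $\bar w=\dim(A/zA)_j$. By Green's theorem $\bar w\leq w_{\ang j}$, so $\epsilon=\Phi_j(w_{\ang j})-\Phi_j(\bar w)$ is non-negative. The induction hypothesis for $A/zA$ and Lemma~\ref{lem:num}(ii) give
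\begin{align*}
\dim A_{j+1}&\leq w-\kappa+\Phi_j(\bar w)+\max\{c-1,0\}\\
&=\Phi_j(w)+\max\{c,1\}-\kappa-\epsilon.
\end{align*}
It remains to exclude $\kappa=\epsilon=0$ when $c=0$, and to derive (a) or (b) from it when $c=1$.

Assume $\kappa=\epsilon=0$. By Lemma~\ref{lem:num}(i), either $\bar w=0$ or $\bar w=w_{\ang j}\geq1$. In the first case Theorem~\ref{thm:BS} gives (a), which is impossible for $c=0$ because $w\geq1$.

In the second case $V'=\{g\in S_{j-1}:zg\in V\}$ has codimension $w-\bar w$. Since $zS_1V'\subset S_1V$ and $\kappa=0$, we have $S_1V'\subset V$, which is (b). If $c=0$, then \eqref{eq:growth} in degree $j-1$ gives $w\leq\Phi_{j-1}(w-w_{\ang j})$. This contradicts Lemma~\ref{lem:num}(iii).
\end{proof}

\section{On the forms multiplied into $I$ by $\ell$ and its powers}
In this section we differentiate with respect to the coefficients of $\ell$. Let $\F$ be an algebraic closure of $\K(t_1,\dots,t_n)$, and put
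$$T=\F[x_1,\dots,x_n],\qquad U=I_d\otimes_\K\F,\qquad \ell=t_1x_1+\dots+t_nx_n.$$
The numbers $m$ and $r$ can be computed with this generic $\ell$. Let $\Lambda\subset\PP^{n-1}_\F$ be the hyperplane $\ell=0$.

The derivations $D_a=\partial/\partial t_a$ extend to $\F$, with field of constants $\K$, and act on $T$ through the coefficients. We have $D_a\ell=x_a$ and $D_aU\subset U$. A subspace of $T_i$ that is stable under all $D_a$ has a basis in $S_i$, since the $D_a$ must annihilate its reduced echelon basis.

\begin{dfn}
For $0\leq i\leq d$ put
$$U_i=\{g\in T_i:\ell^{d-i}g\in U\},\qquad J_i=U_i+\ell T_{i-1},\qquad w_i=\codim J_i.$$
Let $J$ be the ideal generated by $J_0,\dots,J_d$. Let $c$ be the Krull dimension of $T/(J_e)$, and let $Z\subset\Lambda$ be the scheme of dimension $c-1$ defined by $J_e$, with saturated ideal $I_Z$. For $g\in T$ and $\xi=\sum\alpha_ax_a\in T_1$, put $\delta_g(\xi)=\sum\alpha_aD_ag$.
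\end{dfn}

The $J_i$ are apolar to the fundamental forms of the variety parametrized by the inverse system of $I_d$. In that language the first assertion below is classical; see \cite[Theorem 1.12]{DDI}.

\begin{lem}\label{lem:J}
We have $T_1J_i\subset J_{i+1}$ for $i<d$. Moreover, $r=w_d$ and $m=\codim U_e=w_0+\dots+w_e$. If $r\geq1$, then
\begin{equation}\label{eq:chain}
2\leq w_e\leq m_{\ang e},\qquad r\leq\Phi_e(w_e),\qquad h\leq\Phi_e(m)+1.
\end{equation}
\end{lem}
\begin{proof}
For $g\in U_i$, applying $D_a$ to $\ell^{d-i}g\in U$ gives
\begin{equation}\label{eq:der}
(d-i)x_ag+\ell D_ag\in U_{i+1}.
\end{equation}
So $T_1J_i\subset J_{i+1}$. Since $U_i\cap\ell T_{i-1}=\ell U_{i-1}$, we have $\codim U_i=w_i+\codim U_{i-1}$, which gives the formulas for $r$ and $m$.

The space $J_d\supset U$ has no base points, so $r\leq\Phi_e(w_e)$ by \eqref{eq:growth}. Hence $w_e\geq2$ if $r\geq1$. Lemma~\ref{lem:num}(iv) for $T/J$ gives $w_e\leq m_{\ang e}$. Finally, $h=m+r\leq m+\Phi_e(m_{\ang e})=\Phi_e(m)+1$.
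\end{proof}

Since $J_d$ has no base points, $\dim J_d/T_1J_e\geq c$. The next two lemmas concern the case
\begin{equation}\label{eq:tight}
\dim J_d/T_1J_e=c\geq1.
\end{equation}

\begin{lem}\label{lem:key}
Assume \eqref{eq:tight}. Then $U=(U\cap I_Z)\oplus\ang{g_1,\dots,g_c}$ for forms $g_i$ with no common zero on $Z$, and $D_aU_e\not\subset I_Z$ for some $a$. Furthermore, there are $g\in U_e$ and quadratic forms $q_1,\dots,q_c$ on $T_1$, not all zero, such that
\begin{equation}\label{eq:quad}
\xi\,\delta_g(\xi)\equiv\sum_{i=1}^c q_i(\xi)g_i\pmod{I_Z}\qquad\text{for all }\xi\in T_1.
\end{equation}
\end{lem}
\begin{proof}
Choose $g_1,\dots,g_c\in U$ giving a basis of $J_d/T_1J_e$. They have no common zero on $Z$. As $\dim Z=c-1$, they are linearly independent modulo $I_Z$. So $U'=U\cap I_Z$ equals $U\cap T_1J_e$ and has codimension $c$ in $U$.

For $g\in U_e$, the forms $\ell g$ and $D_a(\ell g)=x_ag+\ell D_ag$ lie in $U'$. They span $U'$, because they span $T_1J_e$ modulo $\ell$ and $U\cap\ell T_e=\ell U_e$. Differentiating again, we get
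\begin{equation}\label{eq:second}
D_aD_b(\ell g)=x_aD_bg+x_bD_ag+\ell D_aD_bg\in U.
\end{equation}

Suppose that $D_aU_e\subset I_Z$ for all $a$. By \eqref{eq:second}, $U'$ is then stable under all $D_a$, so its base locus $X$ is defined over $\K$. The generic hyperplane $\Lambda$ contains no component of $X$, and $Z\subset X\cap\Lambda$. Hence $\dim X\geq c$. Then $g_1,\dots,g_c$ have a common zero on $X$, which is a base point of $U$. This is a contradiction.

Now take $g\in U_e$ with some $D_ag\notin I_Z$. By \eqref{eq:second} we have $\xi\delta_g(\xi)\in U+\ell T_e$, which gives \eqref{eq:quad}. The $q_i$ are not all zero, since a general $\xi$ is a non-zero-divisor modulo $I_Z$.
\end{proof}

Relation \eqref{eq:quad} leaves very few possibilities for $Z$.

\begin{lem}\label{lem:shape}
Assume \eqref{eq:tight}. Then one of the following holds:
\begin{itemize}
\item[(a)] $c=d=2$;
\item[(b)] $Z$ consists of two reduced points;
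\item[(c)] $Z$ is supported at one point, the maximal ideal of $\mathcal O_Z$ has square zero, and $\deg Z\leq n-2$.
\end{itemize}
\end{lem}
\begin{proof}
First let $c\geq2$. Let $Y$ be a reduced irreducible component of $Z$ of dimension $c-1$. The map $\gamma=(g_1:\dots:g_c):Y\to\PP^{c-1}$ is finite and surjective. For general $\xi$, relation \eqref{eq:quad} says that $\gamma$ maps $Y_\xi=Y\cap\{\xi=0\}$ into the hyperplane $\Pi_\xi$ with coefficients $q_i(\xi)$.

Suppose that a general $Y_\xi$ contains $k$ linearly independent points. Consider the tuples $(p_1,\dots,p_k,\xi)$ with $p_1,\dots,p_k\in Y_\xi$ independent. They form an irreducible variety that dominates both $T_1$ and $Y^k$. Hence, for general $\xi$, the hyperplane $\Pi_\xi$ passes through $k$ general points of $\PP^{c-1}$.

If $c\geq3$, we can take $k=c-1$, so $\Pi_\xi$ is a general hyperplane. By Theorem~\ref{thm:bertini}(i), $\gamma^{-1}(\Pi_\xi)$ is reduced and irreducible, and it has degree $d\deg Y$. But it contains $Y_\xi$, which has the same dimension and degree $\deg Y$. This is impossible.

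If $c=2$, then $k=2$ is impossible, so $Y$ is a line. Identify $Y$ with a general pencil of linear forms by sending $\xi$ to its zero on $Y$. Then $\gamma$ is given by $(q_2:-q_1)$. Its degree $d$ is therefore at most $2$, and we have (a).

Now let $c=1$, so that $Z$ is finite and $g_1$ is a unit on $Z$. By \eqref{eq:quad}, the linear polynomial $\sum\alpha_ax_a$ divides $q_1(\alpha)\neq 0$ in $\mathcal O_Z[\alpha_1,\dots,\alpha_n]$. Thus evaluation at each point of $Z$ is a linear factor of $q_1$. Given $p\in Z$, choose coordinates such that $p=(1:0:\dots:0)$ and $q_1$ is $\alpha_1\alpha_2$ or $\alpha_1^2$. Set $x_1=1$ and substitute $\alpha_1=-\sum_{a\geq2}\alpha_ax_a$. In the first case we get $x_a=0$ in $\mathcal O_{Z,p}$ for all $a\geq2$, so $Z$ consists of at most two reduced points. In the second case $Z$ is supported at $p$, and $x_ax_b=0$ for all $a,b\geq2$.

It remains to bound $\deg Z$ in (c). Let $\varphi$ be the finite morphism on $\PP^{n-1}$ defined by $I_d$. The restriction of $U$ to $Z$ is spanned by $g_1$, so $d\varphi$ vanishes on the tangent space of $Z$. If $\deg Z\geq n-1$, this is the whole tangent space of $\Lambda$ at $p$.

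By Theorem~\ref{thm:bertini}(ii), $d\varphi$ has rank zero at finitely many points, and rank one on a set of dimension at most one. At a point of rank one, it vanishes on only one hyperplane. So the hyperplanes on which $d\varphi$ vanishes at some point form a family of dimension at most $n-2$, defined over $\K$. The generic hyperplane $\Lambda$ is not in this family.
\end{proof}

The last lemma of this section is in the spirit of the socle lemma of Huneke and Ulrich \cite{HU}.

\begin{lem}\label{lem:lift}
If no non-zero element of $T/J$ of degree at most $e$ is annihilated by $T_2$, then $h\leq\Phi_e(m)$.
\end{lem}
\begin{proof}
We show by induction on $i=0,\dots,e+1$ that $D_aU_e\subset U_e+\ell^iT_{e-i}$ for all $a$, where $T_{-1}=0$. This is trivial for $i=0$. If it holds for $i$, then every $v\in U_e$ satisfies
\begin{equation}\label{eq:xv}
x_av=D_a(\ell v)-\ell D_av\in U+\ell^{i+1}T_{e-i}.
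\end{equation}

Let $i\leq e$ and $g\in U_e$, and write $D_ag=v_a+\ell^if_a$ with $v_a\in U_e$. Then $x_ag+\ell^{i+1}f_a=D_a(\ell g)-\ell v_a$ lies in $U$. Applying $D_b$, and using \eqref{eq:xv} for $v_b$, we obtain
$$\ell^i\big(x_af_b+(i+1)x_bf_a\big)\in U+\ell^{i+1}T_{e-i}.$$
This means that $x_af_b+(i+1)x_bf_a\in J_{d-i}$. Exchanging $a$ and $b$ and adding, we get $x_af_b+x_bf_a\in J$.

In $T/J$, the expression $x_ax_bf_k$ is thus symmetric in $a,b$ and skew-symmetric in $b,k$, so it vanishes. By hypothesis, $f_k\in J_{e-i}$. Hence $\ell^if_k\in U_e+\ell^{i+1}T_{e-i-1}$, which completes the induction.

For $i=e+1$, \eqref{eq:xv} reads $T_1U_e\subset U$. Now \eqref{eq:growth} gives $h\leq\Phi_e(m)$.
\end{proof}

\section{The bound for ideals in three variables failing the WLP}
In this section $n=3$. The proof starts with the extremal ideals. For odd $d$ they are the monomial ideals of \cite{AB}.

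\begin{prop}\label{prop:three}
If $r\geq1$, then $h\geq\max\{2d,3d-3\}$. For every $d\geq3$ there is an ideal with $r\geq1$ and $h=3d-3$.
\end{prop}
\begin{proof}
For odd $d\geq 3$, let $P=x_1^d$, $Q=x_2^d$ and $R=(x_1x_2)^{(d-1)/2}$. For even $d\geq4$, let
\begin{gather*}
P=x_1^{d-1}\big((d-2)x_1-dx_2\big),\qquad Q=x_2^{d-1}\big((d-2)x_2-dx_1\big),\\
R=(x_1x_2)^{(d-2)/2}(x_1-x_2).
\end{gather*}
In both cases $P$ and $Q$ are coprime, so
$$I=x_3^3(x_1,x_2,x_3)^{d-3}+(P,Q,x_3R)$$
is artinian with $h=3d-3$. Set $x_2=1$ and $\omega=PQ'-P'Q$. Then $\omega=-dR^2$ for odd $d$, and $\omega=d(d-1)(d-2)R^2$ for even $d$.

Modulo a general linear form $x_3-\beta(x_1-\alpha x_2)$, the space $(S/(x_3^3))_d$ becomes the three-dimensional space of $2$-jets at $x_1=\alpha$. The determinant of the jets of $P$, $Q$ and $(x_1-\alpha)R$ is the value at $\alpha$ of $2R'\omega-R\omega'$, which is zero. Hence $r\geq1$.

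For the lower bound, let $I$ be any ideal with $r\geq1$. Adding a form of degree $d$ to $I$ lowers $r$ by at most one, so we may assume $r=1$. By \eqref{eq:chain} and Macaulay's theorem, $w_i\geq2$ for $1\leq i\leq e$. Thus $h\geq2d$, which suffices for $d\leq3$. Let $d\geq4$. If $w_{d-2}\geq3$, then $w_i\geq3$ for $2\leq i\leq d-2$, and
$$h\geq1+2+3(d-3)+2+1=3d-3.$$

We show that $w_{d-2}=2$ is impossible. In that case $w_e=2$ and $J_e=T_1J_{d-2}$. By Gotzmann's theorem, $Z$ has length two and $\codim T_1J_e=2$. So \eqref{eq:tight} holds with $c=1$, and $Z$ consists of two reduced points $p,p'$ by Lemma~\ref{lem:shape}.

Let $f\in U_{d-2}\subset I_Z$. For $\xi=\sum\alpha_ax_a$ we have
$$\sum_{a,b,k}\alpha_a\alpha_b\alpha_kD_aD_bD_k(\ell^2f)\equiv6\xi^2\delta_f(\xi)\pmod\ell,$$
and the left side lies in $U$. Hence $\xi^2\delta_f(\xi)\equiv q(\xi)g_1$ modulo $I_Z$ for a cubic form $q$. Evaluating at $p$ and $p'$ shows that $q$ is divisible by both $\xi(p)^2$ and $\xi(p')^2$. So $q=0$, and $D_af\in I_Z$ for all $a$.

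By \eqref{eq:der} and $J_e=T_1J_{d-2}$, the space $U_e$ is spanned by the forms $\ell f$ and $2x_af+\ell D_af$ with $f\in U_{d-2}$. These forms and their first derivatives all lie in $I_Z$. Thus $D_bU_e\subset I_Z$ for all $b$, contradicting Lemma~\ref{lem:key}.
\end{proof}

Since $3d-3\leq\binom{d+1}2=\dim S_e$, the ideals constructed above fail the WLP. This proves Theorem~\ref{thm:three}.

\section{The bound for ideals in more than three variables failing the WLP}
The following ideals extend the example of \cite{AB}, which is the case $s=1$.

\begin{lem}\label{lem:rope}
For $1\leq s\leq n-3$ there is a monomial ideal with $h=(s+1)d$ and $r\geq s$.
\end{lem}
\begin{proof}
Let $I$ be generated by all monomials of degree $d$ other than the $x_1^ax_2^bx_i$ with $a+b=d-1$ and $3\leq i\leq s+3$. Then $I$ is artinian and $h=(s+1)d$. Let $x_i$ act on $\K[y_1,\dots,y_n]$ as $\partial/\partial y_i$. For a general linear form $\sum\alpha_ix_i$, the $s$ independent forms
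$$(\alpha_2y_1-\alpha_1y_2)^{d-1}(\alpha_iy_3-\alpha_3y_i),\qquad 4\leq i\leq s+3,$$
are annihilated by that linear form and by $I$. So $r\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The ideal of Lemma~\ref{lem:rope} with $s=1$ fails the WLP, since $2d\leq\dim S_e$ for $n\geq4$. Conversely, if $r\geq1$, then \eqref{eq:chain} and Macaulay's theorem give $w_i\geq2$ for $1\leq i\leq e$. Hence $h\geq1+2e+1=2d$.
\end{proof}

\section{Cokernels of higher dimension and Togliatti systems}
By \eqref{eq:chain}, $h$ exceeds $\Phi_e(m)$ by at most one when $r\geq 1$. The next theorem restricts the cases in which it does.

\begin{thm}\label{thm:excess}
If $r\geq2$ and $h>\Phi_e(m)$, then $n\geq r+3$ and $h\geq(r+1)d$.
\end{thm}
\begin{proof}
Put $w=w_e$. By Proposition~\ref{prop:growth} and \eqref{eq:chain},
$$r\leq\codim T_1J_e-c\leq\Phi_e(w)\leq\Phi_e(m_{\ang e})=\Phi_e(m)+1-m\leq r.$$
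Equality holds throughout, so
\begin{equation}\label{eq:equal}
w=m_{\ang e},\qquad\codim T_1J_e=\Phi_e(w)+c,\qquad\dim J_d/T_1J_e=c.
\end{equation}
If $d=2$, then $c=w$ and $r=\binom w2\geq 2$, so $c\geq3$. This contradicts Lemma~\ref{lem:shape}. Hence $e\geq2$, and $c\leq1$ by the same lemma.

\smallskip
\emph{Case 1: $c=1$ and $J_e=(I_Z)_e$.} In cases (b) and (c) of Lemma~\ref{lem:shape}, the ideal $I_Z$ is generated in degrees at most two, and $T/I_Z$ has dimension $\deg Z$ in every positive degree. So $T_1J_e=(I_Z)_d$, and $\deg Z=r+1\geq3$ by \eqref{eq:equal}. We are therefore in case (c), and $r+1\leq n-2$. Since $J_i\subset I_Z$ for $i\leq e$, we get
$$h\geq1+e(r+1)+r=(r+1)d.$$

\emph{Case 2: $c=0$, or $c=1$ and $J_e\neq(I_Z)_e$.} We derive a contradiction. If $c=1$, then alternative (b) of Proposition~\ref{prop:growth} holds for $J_e$.

Suppose that the $(w+1)$-th monomial of degree $e$ lies in the block of $u$, the $v$-th monomial of degree $e-1$. Thus $w=(v-1)^{\ang{e-1}}+k$ with $0\leq k<\min u$. We claim that
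\begin{equation}\label{eq:claim}
\codim V'\geq v\qquad\text{for every $V'\subset T_{e-1}$ with $T_1V'\subset J_e$.}
\end{equation}
Indeed, if $v'=\codim V'<v$, then \eqref{eq:growth} gives $(v')^{\ang{e-1}}\leq w\leq\Phi_{e-1}(v')+c$. So $N_{e-1}(v')\leq c$. For $c=0$ this forces $v'=w=0$, which is false. For $c=1$ it forces $v'\leq e-1$, hence $w\leq e-1$ and $w_{\ang e}=0$, contrary to (b). This proves the claim.

In particular $w_{e-1}\geq v$. By Lemma~\ref{lem:num}(iv), $w_i\geq\sigma_{e-1,i}(v)=\sigma_{e,i}(w+1)$ for $i<e$. On the other hand, $m_{\ang e}<w+1$ by \eqref{eq:equal}, so the same lemma gives
$$\sum_{i<e}w_i+w=m\leq\sum_{i<e}\sigma_{e,i}(w+1)+w.$$
Hence $w_i=\sigma_{e-1,i}(v)$ for all $i<e$.

Put $N=N_{e-1}(v)$. Since $w_{e-1}=v$, inequality \eqref{eq:growth} gives $w\leq\Phi_{e-1}(v)+c$. By Lemma~\ref{lem:num}(iii), this means $k+(N-\min u)\leq c$. If $c=1$, then (b) and \eqref{eq:claim} give $w-w_{\ang e}\geq v$, so $k\geq1$. In both cases $k=c$ and $\min u=N$.

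As $u$ comes before $y_{N+1}^{e-1}$, we have $u=y_{N+1}^{s-1}y_N^{e-s}$ for some $1\leq s\leq e-1$. So $\mathcal L_{e-1}(v)$ consists of the monomials in $y_1,\dots,y_{N+1}$ that are not divisible by $y_{N+1}^s$. Let $\eta_i$ be the Hilbert function of a hypersurface of degree $s$ in $\PP^N$. We have shown that
$$w_i=\eta_i\quad(i<e),\qquad w_e=\eta_e-(N-c).$$

Consider $B=T/(J_0,\dots,J_e)$. Since $w_1\leq N+1$, we can write $B$ as a quotient of a polynomial ring in $N+1$ variables. The values $w_i$ show that the defining ideal contains a non-zero form $C$ of degree $s$, agrees with $(C)$ in degrees below $e$, and has $N-c$ further generators of degree $e$. Since $\dim B=c$, the algebra $B$ is a complete intersection.

If $c=1$, then $B$ has positive depth. So $J_e=(I_Z)_e$, contrary to assumption. If $c=0$, then $J_d=T_1J_e$ by \eqref{eq:equal}, so $T/J=B$ is artinian and Gorenstein. Its socle degree is at least $e+2$, because $\dim B_{e+1}=r\geq2$. By Gorenstein duality, no non-zero element of degree at most $e$ is annihilated by $T_2$. Lemma~\ref{lem:lift} now gives $h\leq\Phi_e(m)$, a contradiction.
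\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\nu(n,d,r)\leq\lambda(d,r)$. Put $p=\lambda(d,r)-r$. Since $\Phi_e(\dim S_e)=\dim S_d-n$, the hypothesis on $r$ gives $p\leq\dim S_e$. Identify $y_i$ with $x_i$. The first $p$ blocks in degree $d$ contain $\Phi_e(p)\geq p+r$ monomials that are not pure powers. Take the first $p+r$ of them, and let $I$ be generated by all other monomials of degree $d$.

This ideal is artinian and $H_{S/I}(d)=p+r$. Every divisor of degree $e$ of a chosen monomial lies in $\mathcal L_e(p)$. So multiplication by any linear form has rank at most $p$, and its cokernel has dimension at least $r$.

Lemma~\ref{lem:rope} gives $\nu(n,d,r)\leq(r+1)d$ when $n\geq r+3$. For $r=1$, the formula now follows from Proposition~\ref{prop:three} and the proof of Theorem~\ref{thm:four}.

Let $r\geq2$ and take an ideal attaining $\nu(n,d,r)$. Its cokernel has dimension exactly $r$, since otherwise we could add a generator. If $h<\lambda(d,r)$, then $h>\Phi_e(h-r)=\Phi_e(m)$. Theorem~\ref{thm:excess} then gives $n\geq r+3$ and $h\geq(r+1)d$. This proves the formula.

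All the extremal ideals we used are monomial, except those for $n=3$, $r=1$ and $d$ even. In that case no monomial ideal attains $3d-3$, by \cite{AB}.
\end{proof}

\begin{exmp}
Let $r\leq d-2$. We have $\Phi_e(w)=w-1$ for $1\leq w\leq d$. By Lemma~\ref{lem:num}(ii), the condition $p+r\leq\Phi_e(p)$ is therefore equivalent to $p_{\ang e}\geq r+2$. By Lemma~\ref{lem:num}(iv), this means $p\geq\sum_{i=0}^e\min\{i+1,r+2\}$. Thus
$$\lambda(d,r)=(r+2)d-\binom{r+1}2-1.$$
For instance, if $d\geq4$, then $\nu(n,d,2)$ equals $4d-4$ for $n=3,4$ and $3d$ for $n\geq5$.
\end{exmp}

We end with failure of injectivity. For monomial ideals the following bound is due to Mezzetti and Mir\'o-Roig; see \cite{MM}, and \cite{AL2} for the list of small cases. For $d$ large in terms of $n$, it can also be deduced from \cite{Ku}.

\begin{cor}\label{cor:tog}
Let $(n,d)\notin\{(3,2),(3,3),(4,2)\}$, and let $I$ be any artinian ideal generated in degree $d$. If multiplication by a general linear form is not injective on $(S/I)_{d-1}$, then $I$ has at least $2n-1$ minimal generators. This bound is sharp.
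\end{cor}
\begin{proof}
The bound is attained by $x_1^{d-1}(x_1,\dots,x_n)+(x_2^d,\dots,x_n^d)$. Suppose that injectivity fails for an ideal with at most $2n-2$ generators. Then $m\leq\dim S_e-1$, so
$$\Phi_e(m)\leq\Phi_e(\dim S_e-1)=\dim S_d-2n+1<h.$$
Also $r=h-m\geq\binom{n+d-2}{d}-2n+3$. This number is $d-2\geq2$ for $n=3$, at least $5$ for $n=4$, and at least $\binom{n-2}2\geq n-2$ for $n\geq5$. In every case $r\geq2$ and $r>n-3$, contradicting Theorem~\ref{thm:excess}.
\end{proof}

\end{document}
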